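\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Capacity of Rack-Aware Regenerating Codes with Erasure-Dependent Repair Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a rack-aware storage system, only the traffic between racks is charged for a repair. Zhou and Zhang gave a cut-set bound for codes that repair a node from some nodes of its own rack and a small number of other racks, and they attained it at its two extreme points. We replace this bound by a capacity formula that holds at every point and for any collection of repair requirements imposed at once. Each requirement specifies a number of failures, a number of local helpers and a bandwidth budget. For linear exact-repair codes the formula is exact for all such collections, and it is attained by explicit codes over fields of size comparable to the code length. For arbitrary codes we prove the formula when only one budget is finite. When all survivors in the host rack help, we also prove it at well-separated corner points, with any number of binding budgets. At all other points of that setting, we show that a nonlinear code saves at most three quarters of a node's size in traffic per failed node.
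\end{abstract}

\section{Introduction}
A distributed storage system keeps its data available by rebuilding lost nodes from the remaining ones. Regenerating codes \cite{Dimakis} trade the space occupied by the data against the traffic caused by these repairs. In a data center the nodes sit in racks, and the links between racks are the scarce resource. The rack-aware model \cite{Hu,Hou} therefore counts only cross-rack traffic.

In this model there are $n=\bar nu$ nodes in $\bar n$ racks of size $u$. Each node holds $\alpha$ symbols, and a file of $B$ symbols is recoverable from any $k=\bar ku+u_0$ nodes, where $0\le u_0<u$. To tolerate several erasures, Zhou and Zhang \cite{ZZ} require that a node be repairable from any $l<u$ nodes of its own rack (the \emph{host rack}) and any $\bar d<\bar k$ helper racks, each sending $\beta$ symbols. Their main theorem is the cut-set bound
\begin{equation}\label{cut}
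B\le(\bar kl+\min\{u_0,l\})\alpha+(u-l)\sum_{i=1}^{\bar d}\min\{i\beta,\alpha\}.
\end{equation}
They construct exact-repair codes meeting \eqref{cut} at $\alpha=\beta$ and at $\alpha=\bar d\beta$, called MET-MSRR and MET-MBRR codes, where MET stands for multiple erasure tolerance.

Between these two points, \eqref{cut} is in general not attainable with exact repair. It also describes only one kind of repair, whereas a code that tolerates several erasures performs many kinds. We extend the model in two respects.

\subsection*{(a) Letting the number of local helpers vary.}
A single failure leaves $u-1$ survivors in the host rack, and they can all help at no cost. A code should be able to use them and still work when only $l$ are available.

\subsection*{(b) Giving each kind of repair its own budget.}
Single failures are the common case, so one wants a small budget for them and can accept a larger one for rarer events. We allow an arbitrary budget $\beta_{h,v}$ for repairing $h$ nodes of a rack with $v$ local helpers.

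\vspace{6pt}
The gain is already visible for the parameters $u=5$, $\bar n=30$, $k=144$, $\bar d=8$, $l=3$ considered in \cite{ZZ}. Equal space sharing between the two codes of \cite{ZZ} stores $99.5\alpha$ symbols, with traffic $4.5\alpha$ for one failure and $9\alpha$ for two. One of our codes stores the same amount with traffic $\alpha$ and $9\alpha$. We prove that no code, linear or not, stores more with this traffic.

\subsection{Related Work}
Cut-set bounds for racks and clusters appear in \cite{Hou,Prakash}. Multiple failures were studied within one cluster in \cite{Abd}, across several racks in \cite{Gupta}, and at minimum storage in \cite{Wang}. To our knowledge, the capacity under several simultaneous budgets has not been determined before.

For a network without racks and with $k=d$, the exact-repair tradeoff is known. The converse for linear codes is due to \cite{PK,EMT,Duursma}, and it is attained by the determinant codes of Elyasi and Mohajer \cite{Det}. Tian \cite{Tian} recently proved it for arbitrary codes. For $d>k$, the linear tradeoff was determined in \cite{Lin}, and the case $k=4$ for arbitrary codes in \cite{Four}. All these results concern one repair requirement.

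The closest result to ours is Tian's theorem. Together with determinant codes and a short reduction, it gives the capacity for the single requirement of \cite{ZZ}, and we regard that special case as a consequence of \cite{Tian}. Treating the requirements one at a time does not give the capacity in general. It can underestimate the loss in file size by an unbounded factor (Remark~\ref{gap}).

\subsection{Contributions}
We first prove an upper bound $B^*$, the value of a small linear program, for linear codes with any set of requirements (Theorem~\ref{main}). The proof associates to the code a chain of subspaces that is independent of the repair scheme and controls all repair schemes at once.

We then construct codes of size $B^*$ (Theorem~\ref{ach}), so $B^*$ is the linear capacity. The main ingredient is that determinant codes of all modes can be nested in one space.

Finally, we treat arbitrary codes (Theorem~\ref{nonlin}). We prove $B\le B^*$ in two cases, the second with arbitrarily many binding budgets. We also bound the possible gain of nonlinear codes when all survivors help. We do not prove $B\le B^*$ for nonlinear codes in full generality.

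Section II contains the model and the bound. Section III gives the construction, Section IV deals with arbitrary codes, and Section V concludes.

\section{The capacity bound}
Write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. Racks are labeled by $[\bar n]$ and the nodes of a rack by $[u]$. The content of rack $j$ is $W_j$, and $W_{j,\mathcal G}$ is the content of its nodes in $\mathcal G\subseteq[u]$. The file is uniform on $F^B$ for a finite field $F$, and entropies are taken to the base $|F|$. Throughout, $0<\bar d<\bar k$ and $r=\bar d+1$.

\begin{definition}
Let $\mathcal R$ be a nonempty set of pairs $(h,v)$ with $h\ge1$, $v\ge0$ and $h+v\le u$. Each pair has a budget $\beta_{h,v}$, a nonnegative integer or $\infty$. An MET code for $\mathcal R$ stores $\alpha$ symbols per node and has the following properties.
\begin{enumerate}
\item Any $k$ nodes determine the file.
\item Let $(h,v)\in\mathcal R$, let $j$ be a rack, and let $\mathcal F,\mathcal L\subseteq[u]$ be disjoint sets of sizes $h,v$. Any $\bar d$ other racks can each send at most $\beta_{h,v}$ symbols, computed from their own contents, such that these symbols and $W_{j,\mathcal L}$ determine $W_{j,\mathcal F}$.
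\end{enumerate}
The messages may depend on $j,\mathcal F,\mathcal L$ and the set of helper racks. The code is linear if its encoding and repair maps are linear.
\end{definition}

Let $l$ be the least $v$ occurring in $\mathcal R$, and put
\[
s=u-l,\qquad B_0=(\bar kl+\min\{u_0,l\})\alpha.
\]
The model of \cite{ZZ} is $\mathcal R=\{(1,l)\}$. We call $\mathcal R=\{(h,u-h):h\in[s]\}$ the \emph{progressive model}. In it all survivors help, and we write $\beta_h$ for $\beta_{h,u-h}$.

Let $\varphi$ be the function on $[0,\infty]$ that satisfies
\[
\varphi(m)=\frac{rm}{m+1}\qquad(m\in[0,\bar d]\text{ an integer}),
\]
is affine between consecutive integers, and equals $\bar d$ from $\bar d$ on. Its slope between $t-1$ and $t\le\bar d$ is $r/(t(t+1))$, so it is concave and nondecreasing.

A \emph{profile} is a real sequence $\bar d\ge z_{l+1}\ge\dots\ge z_u\ge0$. It is \emph{admissible} if
\begin{equation}\label{adm}
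\alpha\,(z_{v+1}+\dots+z_{v+h})\le\bar d\beta_{h,v}\qquad\text{for all }(h,v)\in\mathcal R.
\end{equation}

\begin{theorem}[The capacity bound]\label{main}
Every linear MET code for $\mathcal R$ satisfies
\begin{equation}\label{cap}
B\le B^*:=B_0+\alpha\max_{z\ \mathrm{admissible}}\ \sum_{i=l+1}^u\varphi(z_i).
\end{equation}
\end{theorem}

The proof uses two lemmas. The first holds for all codes and reduces the problem to $r$ racks. Let $W=(W_1,\dots,W_r)$, and let $Q$ be the content of the first $l$ nodes of each of these racks.

\begin{lemma}\label{red}
For every MET code, $B\le B_0+H(W\mid Q)$. Moreover, $Q$ and any $r-1$ of the racks $W_1,\dots,W_r$ determine the remaining one.
\end{lemma}
\begin{proof}
Some pair $(h,l)$ belongs to $\mathcal R$. Letting $\mathcal F$ vary shows that a rack is determined by its first $l$ nodes and any $\bar d$ other racks. This gives the second assertion.

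Let $Q'$ consist of the first $l$ nodes of racks $r+1,\dots,\bar k$ and the first $\min\{u_0,l\}$ nodes of rack $\bar k+1$. Then $(W,Q')$ determines racks $1,\dots,\bar k$ and the first $u_0$ nodes of rack $\bar k+1$, hence the file. Thus $B\le H(Q)+H(Q')+H(W\mid Q)\le B_0+H(W\mid Q)$.
\end{proof}

The second lemma is linear algebra. The spaces $N_t$ in it are Krylov spaces, and the concavity of their dimensions is familiar from the theory of controllability indices \cite{Kailath}.

\begin{lemma}\label{kry}
Let $N$ be a subspace of a finite-dimensional space $E=E_1\oplus\dots\oplus E_r$ with projections $\pi_j$. Let $T$ act on $E_j$ as a scalar $a_j$, where $a_1,\dots,a_r$ are distinct. For $t\ge1$ put
\[
N_t=N+TN+\dots+T^{t-1}N,\qquad U_j^t=N_t\cap E_j.
\]
Then
\begin{equation}\label{k1}
\sum_{t\ge1}\sum_{j=1}^r\frac{\dim U_j^t}{t(t+1)}\le\dim N.
\end{equation}
Moreover, for every subspace $C\subseteq N$ and every $j$, the space $\Theta=\pi_j(C)$ satisfies
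\begin{equation}\label{k2}
\sum_{t\ge1}\dim\big((\Theta+U_j^t)/U_j^t\big)\le\sum_{e\ne j}\dim\pi_e(C).
\end{equation}
\end{lemma}
\begin{proof}
Put $N_0=0$ and $R_t=\dim N_t$. The map $T$ induces a surjection $N_t/N_{t-1}\to N_{t+1}/N_t$, so the increments of $R_t$ are nonincreasing.

Fix $t$. The space $U=\bigoplus_jU_j^t$ is $T$-invariant, so the images of $N_0,N_1,\dots$ in $E/U$ also have nonincreasing increments of dimension. Since $U\subseteq N_t$, the images of $N_t$ and $N_{t+1}$ have dimensions $R_t-\dim U$ and $R_{t+1}-\dim U$. Therefore $R_t-\dim U\ge t(R_{t+1}-R_t)$, that is,
\[
\frac{\dim U}{t(t+1)}\le\frac{R_t}{t}-\frac{R_{t+1}}{t+1}.
\]
Summing over $t$ gives \eqref{k1}.

Next let $T'=T-a_j$, whose kernel is $E_j$. Define $C_0=0$ and $C_t=C+T'C_{t-1}$. Then $C_t\subseteq N_t$, $\pi_j(C_t)=\Theta$, and $T'C_{t-1}\subseteq C_t\cap\ker\pi_j$. Computing $\dim C_t$ once with $\pi_j$ and once with $T'$, we get
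\[
\dim\Theta+\dim T'C_{t-1}\le\dim C_t=\dim T'C_t+\dim(C_t\cap E_j).
\]
As $C_t\cap E_j\subseteq\Theta\cap U_j^t$, the $t$-th term of \eqref{k2} is at most $\dim T'C_t-\dim T'C_{t-1}$. The sum telescopes, and every $T'C_t$ lies in $\bigoplus_{e\ne j}\pi_e(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Extending the field changes no dimension, so we may assume $|F|\ge r$. Let $\mathcal C$ be the space of values of $W$ with $Q=0$. Then $\dim\mathcal C=H(W\mid Q)$. Let $E_{j,\mathcal G}$ be the space of linear forms on $\mathcal C$ spanned by the symbols of $W_{j,\mathcal G}$, and let $E_j=E_{j,[u]}$. Apply Lemma~\ref{kry} to the external sum $E=\bigoplus_jE_j$ and the space of relations
\[
N=\{(x_1,\dots,x_r)\in E:\ x_1+\dots+x_r=0\text{ on }\mathcal C\}.
\]
We have $\dim\mathcal C=\dim E-\dim N$. By Lemma~\ref{red}, $\pi_j(N)=E_j$. Since $\pi_j$ is a polynomial of degree $r-1$ in $T$, it follows that $U_j^t=E_j$ for $t\ge r$.

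Choose a rack $j\in[r]$ and an ordering of the nodes $[l+1,u]$, both uniformly at random. For $i\in[l,u]$, let $\mathcal G_i$ consist of $[l]$ and the first $i-l$ nodes of the ordering. For $i\in[l+1,u]$ define
\[
x_i^t=\mathbb E\big[\dim(E_{j,\mathcal G_i}+U_j^t)-\dim(E_{j,\mathcal G_{i-1}}+U_j^t)\big],\qquad
z_i=\frac1\alpha\sum_{t=1}^{\bar d}x_i^t.
\]
Then $0\le x_i^t\le\alpha$. By submodularity of dimension and symmetry of the ordering, $x_i^t$ is nonincreasing in $i$. So $z$ is a profile.

{\it Claim 1. The profile $z$ is admissible.}

Let $(h,v)\in\mathcal R$. Repair $\mathcal F=\mathcal G_{v+h}\setminus\mathcal G_v$ in rack $j$ from $\mathcal L=\mathcal G_v$ and the other racks in $[r]$. The message of rack $e$ spans a space $S_e\subseteq E_e$ of dimension at most $\beta_{h,v}$. Put $C=N\cap(E_j\oplus\bigoplus_{e\ne j}S_e)$ and $\Theta=\pi_j(C)$. Exact repair means $E_{j,\mathcal F}\subseteq\Theta+E_{j,\mathcal L}$. Hence
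\[
\dim(E_{j,\mathcal G_{v+h}}+U_j^t)-\dim(E_{j,\mathcal G_v}+U_j^t)\le\dim\big((\Theta+U_j^t)/U_j^t\big).
\]
Sum over $t$, apply \eqref{k2} and take expectations. This gives \eqref{adm}.

{\it Claim 2. $\dim\mathcal C\le\alpha\sum_i\varphi(z_i)$.}

By \eqref{k1} and $\sum_{t\ge1}1/(t(t+1))=1$,
\[
\dim\mathcal C\le\sum_{t\ge1}\sum_{j=1}^r\frac{\dim E_j-\dim U_j^t}{t(t+1)}=\sum_{i=l+1}^u\sum_{t=1}^{\bar d}\frac r{t(t+1)}\,x_i^t.
\]
The coefficients $r/(t(t+1))$ are the decreasing slopes of $\varphi$. Subject to $0\le x_i^t\le\alpha$ and $\sum_tx_i^t=\alpha z_i$, the inner sum is therefore at most $\alpha\varphi(z_i)$.

The two claims and Lemma~\ref{red} prove the theorem.
\end{proof}

\begin{corollary}\label{closed}
The value $B^*$ has the following closed forms.
\begin{enumerate}
\item If all budgets other than $\beta_{h,v}$ are infinite, then
\begin{equation}\label{one}
B^*=B_0+(v-l)\bar d\alpha+(u-v)\,\alpha\,\varphi\Big(\frac{\bar d\beta_{h,v}}{h\alpha}\Big).
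\end{equation}
\item In the progressive model with finite budgets, let $c$ be the greatest convex function on $\{0,\dots,s\}$ with $c(0)=0$ and $c(h)\le\bar d\beta_h/\alpha$ for $h\in[s]$. Then
\[
B^*=B_0+\alpha\sum_{h=1}^s\varphi\big(c(h)-c(h-1)\big).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
1) The mean of $z_{v+1},\dots,z_u$ is at most the mean of $z_{v+1},\dots,z_{v+h}$. Concavity gives the upper bound. It is attained by taking $z_i=\bar d$ for $i\le v$ and $z_i=\min\{\bar d,\bar d\beta_{h,v}/(h\alpha)\}$ for $i>v$.

2) Put $\delta_h=c(h)-c(h-1)$. These numbers are nonnegative and nondecreasing. The admissible profile $z_{u+1-h}=\min\{\bar d,\delta_h\}$ attains the stated value. For any admissible $z$, the sums $z_{u+1-h}+\dots+z_u$ are convex in $h$, so they are at most $c(h)$. The right derivatives $\varphi'(\delta_h)$ are nonnegative and nonincreasing in $h$. Concavity and summation by parts give
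\[
\sum_h\big(\varphi(z_{u+1-h})-\varphi(\delta_h)\big)\le\sum_h\varphi'(\delta_h)(z_{u+1-h}-\delta_h)\le0.\qedhere
\]
\end{proof}

\begin{remark}
For $\mathcal R=\{(1,l)\}$, formula \eqref{one} replaces the sum in \eqref{cut} by $\alpha\varphi(\bar d\beta/\alpha)$. The two agree at the extreme points. For $\bar d=8$ and $\beta=\alpha/4$ they are $6.5\alpha$ and $6\alpha$, respectively.
\end{remark}

\begin{remark}\label{gap}
Take the progressive model with $s\le\bar d$ and $\bar d\beta_h=\alpha h(h+1)/2$. Without budgets the capacity would be $B_0+s\bar d\alpha$. By \eqref{one}, each budget alone lowers this by at most $2r\alpha$. Together they lower it by $\alpha\sum_{h=1}^s\big(\frac r{h+1}-1\big)$, which is $(\ln s-O(1))\,r\alpha$.
\end{remark}

\section{Explicit construction of optimal MET codes}
In this section we attain $B^*$. Let $F$ satisfy $|F|>n$ and $u\mid(|F|-1)$. Let $\xi$ be a primitive element and $\eta=\xi^{(|F|-1)/u}$. As in \cite{ZZ,TB}, node $g$ of rack $j$ has the locator $\lambda_{j,g}=\xi^j\eta^g$. The locators are distinct, and $y_j=\lambda_{j,g}^u$ depends only on $j$ and takes distinct values on distinct racks.

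\subsection{Nested rack-level codes}
Let $V$ be the space of polynomials of degree less than $\bar d$, with a basis $e_1,\dots,e_{\bar d}$. Write $\Lambda^m$ for its $m$-th exterior power. For a vector space $A$, an element $f\in V\otimes A$ is a polynomial with coefficients in $A$, and rack $j$ holds its value $f(y_j)$.

We recall the determinant code of mode $m$ \cite{Det}, in the multilinear language of \cite{DLW}. For an integer $0\le m\le\bar d$, let $\mathcal M_m$ be the kernel of the wedge product $V\otimes\Lambda^m\to\Lambda^{m+1}$. Then
\[
\dim\mathcal M_m=\bar d\binom{\bar d}m-\binom{\bar d}{m+1}=\varphi(m)\dim\Lambda^m.
\]
Let $\iota_j$ be contraction with the nonzero linear form $p\mapsto p(y_j)$ on $V$. For $f=\sum_ap_a\otimes w_a\in\mathcal M_m$, applying $\iota_j$ to $\sum_ap_a\wedge w_a=0$ gives
\[
f(y_j)=\sum_ap_a\wedge\iota_jw_a.
\]
The right side is a linear function of the polynomial $\sum_ap_a\otimes\iota_jw_a$. That polynomial is determined by its values $\iota_jf(y_e)$ at any $\bar d$ racks $e$. These values lie in $\iota_j\Lambda^m$, which has dimension $(m/\bar d)\dim\Lambda^m$. So each helper sends a fraction $m/\bar d$ of its content.

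To nest the modes we use the following map. Maps of this type occur as Koszul flattenings in the study of tensor rank \cite{LO}. We give a direct proof that is valid over every field.

\begin{lemma}\label{iso}
Let $0\le m<\bar d$. Let $x_1,\dots,x_{\bar d-m}$ and $x'_0,\dots,x'_m$ be bases of $F^{\bar d-m}$ and $F^{m+1}$. The linear map
\[
\Phi_m:\Lambda^m\otimes F^{\bar d-m}\to\Lambda^{m+1}\otimes F^{m+1},\qquad
w\otimes x_a\mapsto\sum_{b=0}^m(w\wedge e_{a+b})\otimes x'_b
\]
is an isomorphism. The map $1\otimes\Phi_m$ sends $\mathcal M_m\otimes F^{\bar d-m}$ into $\mathcal M_{m+1}\otimes F^{m+1}$.
\end{lemma}
\begin{proof}
The second assertion holds because $\sum p\wedge w=0$ implies $\sum p\wedge w\wedge e_{a+b}=0$.

For the first, write $e_J$ for the wedge of the $e_j$ with $j\in J$. The target has the basis $e_J\otimes x'_b$, indexed by $J=\{j_0<\dots<j_m\}\subseteq[\bar d]$ and $b\in[0,m]$. Match $(J,b)$ with the source vector $e_I\otimes x_a$, where $I=J\setminus\{j_b\}$ and $a=j_b-b$. This is a bijection, since $j_b$ is the $a$-th smallest element of $[\bar d]\setminus I$.

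The image of $e_I\otimes x_a$ is $\pm e_J\otimes x'_b$ plus terms $\pm e_{J'}\otimes x'_{b'}$ with $b'\ne b$, $a+b'\notin J$ and $J'=I\cup\{a+b'\}$. Define
\[
\sigma(J,b)=\sum_{i=0}^mj_i^2-2\sum_{i=0}^bj_i+2b.
\]
Suppose $b'>b$. Then $j_i\ge a+i$ for $i\ge b$, and so $j_{b'}>a+b'$. The $b'+1$ smallest elements of $J'$ are thus $j_0,\dots,j_{b'}$ with $a+b$ replaced by $a+b'$. Hence
\[
\sigma(J',b')-\sigma(J,b)=\sum_{b<i\le b'}\big(2(a+i-j_i)-1\big)<0.
\]
Suppose $b'<b$. Then $j_i\le a+i$ for $i\le b$, and so $j_{b'}<a+b'$. The $b'+1$ smallest elements of $J'$ are $j_0,\dots,j_{b'}$. Hence
\[
\sigma(J',b')-\sigma(J,b)=\sum_{b'<i\le b}\big(2(j_i-a-i)-1\big)<0.
\]
When the pairs are ordered by $\sigma$, the matrix of $\Phi_m$ is triangular with diagonal entries $\pm1$.
\end{proof}

\begin{proposition}\label{nest}
Let $L\ge1$ be an integer and $\alpha=L\,\bar d!$. For the multiples $z$ of $1/L$ with $0\le z\le\bar d$, there are subspaces $\mathcal D(z)\subseteq V\otimes F^\alpha$ with the following properties.
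\begin{enumerate}
\item $\dim\mathcal D(z)=\alpha\varphi(z)$.
\item $\mathcal D(z)\subseteq\mathcal D(z')$ whenever $z\le z'$.
\item For $f\in\mathcal D(z)$, the value $f(y_j)$ is linearly recoverable from any $\bar d$ other racks $e$, each sending $\alpha z/\bar d$ linear combinations of the entries of $f(y_e)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The space $A_m=\Lambda^m\otimes F^{m!(\bar d-m)!}$ has dimension $\bar d!$. Tensoring $\Phi_m$ with the identity of $F^{m!(\bar d-m-1)!}$ gives an isomorphism $A_m\to A_{m+1}$. Use these maps to identify all $A_m$ with one space $A$. By Lemma~\ref{iso}, the spaces $\mathcal D_m=\mathcal M_m\otimes F^{m!(\bar d-m)!}$ then form an increasing chain in $V\otimes A$.

Write $F^\alpha=A^L$ and put $\mathcal D(z)=\bigoplus_{i=0}^{L-1}\mathcal D_{\lfloor z+i/L\rfloor}$. Property 2) is immediate. The $L$ modes in this sum lie in $\{\lfloor z\rfloor,\lceil z\rceil\}$ and have mean $z$, which gives 1) and 3).
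\end{proof}

The code below is a subcode of an interleaved Reed--Solomon code, with the layered form used in \cite{ZZ,TB}. Taking the layers from a chain of codes is the principle of generalized concatenation \cite{BZ}.

\begin{construction}\label{con}
Let $z$ be a profile whose entries are multiples of $1/L$, and let $\alpha=L\,\bar d!$.
\begin{enumerate}
\item Encode the file as polynomials $f_1,\dots,f_u$ with coefficients in $F^\alpha$.
\begin{itemize}
\item For $i\le\min\{u_0,l\}$, $f_i$ is arbitrary of degree at most $\bar k$.
\item For $\min\{u_0,l\}<i\le l$, $f_i$ is arbitrary of degree less than $\bar k$.
\item For $i>l$, $f_i$ is an arbitrary element of $\mathcal D(z_i)$.
\end{itemize}
\item Put $f(x)=\sum_{i=1}^ux^{i-1}f_i(x^u)$, and store $f(\lambda_{j,g})$ in node $g$ of rack $j$.
\end{enumerate}
\end{construction}

The file size is $B_0+\alpha\sum_{i>l}\varphi(z_i)$. Since $\deg f<k$, any $k$ nodes determine the file.

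\subsection{Repair of multiple nodes in one rack}
\begin{theorem}\label{ach}
For all $h\ge1$ and $v\ge l$ with $h+v\le u$, the code of Construction~\ref{con} repairs any $h$ nodes of a rack from any $v$ other nodes of that rack and any $\bar d$ helper racks. Each helper rack sends
\[
\frac\alpha{\bar d}\,(z_{v+1}+\dots+z_{v+h})
\]
symbols. Consequently, for every $\mathcal R$, after $\alpha$ and all budgets are multiplied by a suitable common integer, there is a linear MET code with $B=B^*$.
\end{theorem}
\begin{proof}
The nodes of rack $j$ store the values of $P_j(x)=\sum_{i=1}^ux^{i-1}f_i(y_j)$ at their locators. By interpolation, each rack $e$ can therefore compute $f_1(y_e),\dots,f_u(y_e)$.

Let $j$ be the host rack. Let $\bar P$ be the remainder of $P_j$ modulo $\prod_{g\in\mathcal F\cup\mathcal L}(x-\lambda_{j,g})$. It has degree less than $v+h$ and agrees with $P_j$ at the locators of $\mathcal F\cup\mathcal L$. For $i\in[v+1,v+h]$, its coefficient of $x^{i-1}$ is $\bar f_i(y_j)$, where
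\[
\bar f_i=f_i+\sum_{i'>v+h}\mu_{i,i'}f_{i'}
\]
and the scalars $\mu_{i,i'}$ depend only on $j,\mathcal F,\mathcal L$.

Because the profile is nonincreasing and the spaces are nested, $\bar f_i\in\mathcal D(z_i)$. Each helper rack $e$ can compute $\bar f_i(y_e)$, so $\bar f_i(y_j)$ is recovered with $\alpha z_i/\bar d$ symbols per helper. This yields the top $h$ coefficients of $\bar P$. The $v$ local helpers then determine the other $v$ coefficients, and evaluating $\bar P$ restores the failed nodes.

Finally, the maximum in \eqref{cap} is a linear program with rational data, so it has a rational optimal profile. Scale $\alpha$ and the budgets so that $\alpha=L\,\bar d!$, with $L$ a common denominator of this profile. Then \eqref{adm} says that the code meets every budget.
\end{proof}

\begin{remark}
In the progressive model $v+h=u$, so $\bar f_i=f_i$ and nesting is unnecessary. For an integer profile one can then take $\alpha$ to be the least common multiple of the numbers $\binom{\bar d}{z_i}$.
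\end{remark}

\begin{example}
Let $u=5$, $\bar n=30$, $k=144$, $\bar d=8$ and $l=3$, so that $B_0=87\alpha$. In the progressive model we obtain the following codes over $\mathbb F_{256}$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$(z_4,z_5)$&$\alpha$&$B/\alpha$&$\bar d\beta_1/\alpha$&$\bar d\beta_2/\alpha$\\
\midrule
$(8,8)$&$1$&$103$&$8$&$16$\\
$(8,1)$&$8$&$99.5$&$1$&$9$\\
$(3,1)$&$56$&$98.25$&$1$&$4$\\
$(1,1)$&$8$&$96$&$1$&$2$\\
\bottomrule
\end{tabular}
\end{center}
The first and last rows have the parameters of the MET-MSRR and MET-MBRR codes of \cite{ZZ}. The second row is optimal among all codes by part 1) of Theorem~\ref{nonlin} below. The third row is optimal among linear codes, although its two budgets taken separately would allow $99.5$ and $99$.
\end{example}

\section{Bounds for arbitrary MET codes}
We now drop the assumption of linearity.

\begin{theorem}\label{nonlin}
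Every MET code satisfies the following.
\begin{enumerate}
\item For each $(h,v)\in\mathcal R$, $B$ is at most the right side of \eqref{one}. In particular, $B\le B^*$ if at most one budget is finite.
\item In the progressive model, suppose $\bar d\beta_h=\alpha(m_1+\dots+m_h)$ for all $h\in[s]$. Here $8\le m_1\le\dots\le m_s\le\bar d$ are integers, and any two distinct values differ by at least $9$. Then $B\le B^*$.
\item In the progressive model with any budgets, $B$ is at most the value of $B^*$ for the budgets $\beta_h+3h\alpha/(4\bar d)$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{ach}, $B^*$ is the capacity among all codes in the two cases where $B\le B^*$ is asserted. Part 3) says that, after scaling, any code is matched by a linear one whose total traffic is larger by at most $3\alpha/4$ per failed node.

All auxiliary random variables below are finite. A \emph{copy of $X$ over $Y$} is a new variable drawn from the conditional law of $X$ given $Y$, independently of everything else given $Y$ \cite{ZY}. For any $U$ that determines $Q$, Lemma~\ref{red} and averaging over the omitted rack give
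\begin{equation}\label{han}
H(W\mid U)\le\frac{r-1}r\sum_{j=1}^rH(W_j\mid U).
\end{equation}

\subsection{One finite budget}
The proof of part 1) uses Tian's iteration \cite{Tian} of Duursma's ordered repair bound \cite{Duursma}. The additional observation is that $t$ rounds reveal $t$ entire racks, which accounts for the term $(v-l)\bar d\alpha$.

\begin{proof}[Proof of Theorem~\ref{nonlin}, part 1)]
Write $W_{>j}=(W_{j+1},\dots,W_r)$ and put $U_0=Q$. Given $U_{t-1}$, let $Y_j$ be a copy of $W_{>j}$ over $(W_j,U_{t-1})$, for each $j\in[r]$. Set
\[
U_t=(U_{t-1},Y_1,\dots,Y_r),\qquad V_j^t=(U_{t-1},W_{>j}).
\]
For every function $X$ of $W_j$ we have $H(X\mid U_t)\le H(X\mid U_{t-1},Y_j)=H(X\mid V_j^t)$.

Put $M_t=H(W\mid U_t)$ and $A_t=\sum_jH(W_j\mid U_t)$. The chain rule gives $\sum_jH(W_j\mid V_j^t)=M_{t-1}$, so $A_t\le M_{t-1}$. The copies are conditionally independent, so
\[
M_{t-1}-M_t\le\sum_jI(W_j;Y_j\mid U_{t-1})=A_{t-1}-M_{t-1}.
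\]
By induction all these differences are at most $A_0-M_0$. Since $A_0\le rs\alpha$,
\begin{equation}\label{Mt}
M_{t-1}\ge tM_0-(t-1)rs\alpha.
\end{equation}
Also, $H(W_j\mid V_j^t)=0$ for $j\le t\le r$. Indeed, if $U_{t-1}$ determines $W_1,\dots,W_{t-1}$, then $V_t^t$ determines $W_t$ by Lemma~\ref{red}, and hence so does $U_t$.

Fix $j$ and a repair of $\mathcal F$ from $\mathcal L$ and the other racks in $[r]$. Let $S_e$ be the message of rack $e$, and let $S=(S_e)_{e<j}$. Then $W_{j,\mathcal F}$ is a function of $(S,W_{j,\mathcal L},V_j^t)$. Therefore
\begin{align*}
H(W_{j,\mathcal F}\mid W_{j,\mathcal L},V_j^t)&\le H(S\mid V_j^t)-H(S\mid W_j,V_j^t)\\
&\le\sum_{e<j}\big[H(S_e\mid U_{t-1})-H(S_e\mid V_e^t)\big]\\
&\le\sum_{e<j}\big[H(S_e\mid U_{t-1})-H(S_e\mid U_t)\big].
\end{align*}
The second line uses the chain rule in decreasing order of $e$. Summed over $t\in[m]$, the last line is at most $(j-1)\beta_{h,v}$.

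Now choose $\mathcal L=\mathcal G_v$ and $\mathcal F=\mathcal G_{v+h}\setminus\mathcal G_v$ at random, as in the proof of Theorem~\ref{main}. The expected entropy increments along the ordering are nonincreasing. So the left side has expectation at least
\[
\frac h{u-v}\big(H(W_j\mid V_j^t)-(v-l)\alpha\big).
\]
For $j\le t$ we use the lower bound $0=H(W_j\mid V_j^t)$ instead. Summing over $j$ and applying \eqref{Mt}, we get for $m\in[\bar d]$
\begin{align*}
\frac{u-v}h\binom r2\beta_{h,v}&\ge\sum_{t=1}^m\big[M_{t-1}-(r-t)(v-l)\alpha\big]\\
&\ge\binom{m+1}2\big(M_0-(v-l)\bar d\alpha\big)-\binom m2r(u-v)\alpha.
\end{align*}
With $z=\bar d\beta_{h,v}/(h\alpha)$, this reads
\[
M_0-(v-l)\bar d\alpha\le(u-v)\alpha\cdot\frac{r\,(z+m(m-1))}{m(m+1)}.
\]
The last fraction equals $\varphi(z)$ when $m-1\le z\le m$. For $z>\bar d$, use $M_0\le s\bar d\alpha$, which follows from \eqref{han}. Lemma~\ref{red} completes the proof.
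\end{proof}

\subsection{Several finite budgets}
For parts 2) and 3) we need a substitute for Lemma~\ref{kry}. Define
\[
\rho_t(p)=\begin{cases}\max\{t-p,1\},&p\le t,\\0,&p>t.\end{cases}
\]

\begin{lemma}\label{meas}
For every MET code in the progressive model and every $\varepsilon>0$, there is a finitely supported measure $\nu$ on the real interval from $1$ to $r$, of total mass $s\alpha$, such that
\begin{equation}\label{m1}
H(W\mid Q)\le r\int\Big(1-\frac1p\Big)\,d\nu(p)
\end{equation}
and, for all $h\in[s]$ and all real $t$,
\begin{equation}\label{m2}
\int\rho_t\,d\nu\ge(t-1)h\alpha-\bar d\beta_h-\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
We use the functional
\[
G_p(V\mid U)=(p-1)\sum_{j=1}^rI(V;W_j\mid U)-p\,I(V;W\mid U),
\]
which is of the type appearing in the information-theoretic form of hypercontractivity \cite{Nair}. It is bounded above as $V$ varies, and it satisfies
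\[
G_p(V,V'\mid U)=G_p(V\mid U)+G_p(V'\mid U,V).
\]

Fix an integer $L\ge1$ and $\delta>0$. Put $p_i=1+i/L$ and $M=\bar dL$, so that $p_M=r$. Define $U_0=Q$ and $U_i=(U_{i-1},V_i)$ as follows. For $0<i<M$, choose $V_i$ so that $G_{p_i}(V_i\mid U_{i-1})$ is nonnegative and within $\delta$ of its supremum. For $i\ge M$, take $V_i=W$. Then
\begin{equation}\label{stab}
G_{p_i}(V_i\mid U_{i-1})\ge0\quad(i\ge1),\qquad G_{p_i}(V\mid U_i)\le\delta\quad(i\ge0,\ \text{all }V).
\end{equation}
The first inequality for $i=M$ is \eqref{han}. The second is trivial for $i=0$, and it holds with $\delta=0$ for $i\ge M$.

Let $x_i=\frac1r\sum_jH(W_j\mid U_i)$. Give $\nu$ the mass $s\alpha-x_0$ at $1$ and the mass $x_{i-1}-x_i$ at $p_i$, for $i\in[M]$. The first inequality of \eqref{stab} says that
\[
H(W\mid U_{i-1})-H(W\mid U_i)\le r(1-1/p_i)(x_{i-1}-x_i).
\]
Summing over $i$ gives \eqref{m1}.

Fix $h$ with $\beta_h<\infty$. Let $S_j=(S_{e,j})_{e\in[r]\setminus\{j\}}$ be the messages that repair the last $h$ nodes of rack $j$. Put
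\[
b_i=\frac1r\sum_j\sum_{e\ne j}H(S_{e,j}\mid U_i),\qquad
\omega_i=x_i+b_i-\frac1r\sum_jH(S_j,W_j\mid U_i),\qquad
g_i=x_i-(s-h)\alpha.
\]
We have $H(W_j\mid S_j,Q)\le(s-h)\alpha$, and hence $g_i\le\omega_i\le b_i\le\bar d\beta_h$. Also $g_i=h\alpha-\nu\{p\le p_i\}$. We claim that
\begin{align}
(p_i-1)\,\omega_i&\le b_i+\delta,\label{A}\\
p_i(\omega_i-\omega_{i+1})&\le(b_i-b_{i+1})+(x_i-x_{i+1})+\delta.\label{B}
\end{align}
For \eqref{A}, take $V=S_j$ in \eqref{stab}. With all terms conditioned on $U_i$, this gives
\[
(p_i-1)\Big[\sum_{e\ne j}H(S_{e,j})+I(S_j;W_j)-H(S_j)\Big]\le H(S_j)+\delta.
\]
Now average over $j$. For \eqref{B}, let $V$ be a copy of $V_{i+1}$ over $(S_j,W_j,U_i)$. Again conditioned on $U_i$, we have
\[
I(V;W)=I(V_{i+1};S_j,W_j),\qquad I(V;W_j)=I(V_{i+1};W_j),\qquad I(V;W_e)\ge I(V_{i+1};S_{e,j}).
\]
Substituting these into \eqref{stab} and averaging over $j$ gives \eqref{B}.

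Let $\bar\omega_i=\min_{i'\le i}\omega_{i'}$. Then $\bar\omega_i\ge g_i$, since $g_i$ is nonincreasing. Both \eqref{A} and \eqref{B} remain true for $\bar\omega$, because the right side of \eqref{B} is nonnegative and $\bar\omega_i-\bar\omega_{i+1}\le\max\{\omega_i-\omega_{i+1},0\}$.

Let $K\ge L$. Add \eqref{B} for $i<K$ to \eqref{A} for $i=K$. Summation by parts gives
\[
b_0+g_0-g_K+M\delta\ge\bar\omega_0+\frac1L\sum_{i=1}^K\bar\omega_i-\bar\omega_K.
\]
The last $L$ terms of the sum contribute at least $\bar\omega_K$. Hence, with $t=p_K$,
\begin{align*}
\bar d\beta_h+M\delta&\ge g_K+\frac1L\sum_{i=1}^{K-L}g_i\\
&=(t-1)h\alpha-\nu\{p\le t\}-\frac1L\sum_{i=1}^{K-L}\nu\{p\le p_i\}\\
&\ge(t-1)h\alpha-\int\rho_t\,d\nu-\frac{s\alpha}L.
\end{align*}
The last step holds because an atom at $p\le t$ is counted with weight at most $\rho_t(p)+1/L$.

Since $\rho_t$ is nondecreasing in $t$, rounding an arbitrary $t\ge2$ down to some $p_K$ costs at most another $s\alpha/L$. Taking $L$ large and then $\delta$ small proves \eqref{m2} for $t\ge2$. For $1\le t<2$, we have $\int\rho_t\,d\nu\ge\nu\{1\}=h\alpha-g_0\ge h\alpha-\bar d\beta_h$. For $t<1$, the right side of \eqref{m2} is negative.
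\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlin}, part 2)]
Put $a_h=1/(m_h+1)$ for $h\in[s]$ and $a_{s+1}=0$. Define
\[
\mu_h=a_h^2-a_{h+1}^2,\qquad t_h=\frac2{a_h+a_{h+1}}.
\]
Whenever $\mu_h>0$, the hypothesis gives
\begin{equation}\label{sep}
a_h-a_{h+1}\ge2(a_h+a_{h+1})^2.
\end{equation}
This is clear for $h=s$. For $h<s$, write $P=m_h+1$ and $\gamma=m_{h+1}-m_h$. Then \eqref{sep} says $P(P+\gamma)\gamma/(2P+\gamma)^2\ge2$. The left side increases in both variables and equals $2$ at $P=\gamma=9$. Note that \eqref{sep} implies $t_h\ge1/a_h+1$.

By telescoping,
\[
\ell_h(p):=\sum_{i\ge h}\mu_i(t_i-p)=2a_h-a_h^2p=\frac1p-\frac{(1-a_hp)^2}p.
\]
We claim that $\sum_h\mu_h\rho_{t_h}(p)\le1/p$ for all $p\ge1$. Let $h$ be the least index with $\mu_h>0$ and $p\le t_h$; if there is none, the sum is zero. Every later index $i$ with $\mu_i>0$ has $t_i\ge1/a_{h+1}+1\ge p+1$. So the sum equals $\mu_h\rho_{t_h}(p)+\ell_{h+1}(p)$.

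If $p\le t_h-1$, this is $\ell_h(p)\le1/p$. Otherwise it is $\mu_h+\ell_{h+1}(p)$, and the claim follows from
\[
\frac{(1-a_{h+1}p)^2}p\ge\frac{(1-a_{h+1}t_h)^2}{t_h}=\frac{(a_h-a_{h+1})^2}{2(a_h+a_{h+1})}\ge\mu_h,
\]
where the last step is \eqref{sep}.

Integrate the claim against $\nu$ and apply \eqref{m2}. Since $\sum_h\mu_h\le1$,
\[
\int\frac{d\nu(p)}p+\varepsilon\ge\alpha\sum_h\mu_h\sum_{i\le h}\Big(t_h-\frac1{a_i}\Big)=\alpha\sum_i\ell_i(1/a_i)=\alpha\sum_ia_i.
\]
By \eqref{m1}, $H(W\mid Q)\le\alpha\sum_i\varphi(m_i)+r\varepsilon$. Let $\varepsilon\to0$, and apply Lemma~\ref{red} and Corollary~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlin}, part 3)]
Split $\nu$ from left to right into measures $\nu_1,\dots,\nu_s$ of mass $\alpha$, dividing atoms if necessary. Let $\zeta_h=\alpha^{-1}\int(p-1)\,d\nu_h$. Then $0\le\zeta_1\le\dots\le\zeta_s\le\bar d$.

Fix $h$, and let $\tau$ be the largest point in the support of $\nu_h$. For $\tau-1<t<\tau$, the function $\rho_t$ vanishes on the supports of $\nu_{h+1},\dots,\nu_s$. For $p\le\tau$, we have $\int_{\tau-1}^\tau\rho_t(p)\,dt\le\tau-p$. Averaging \eqref{m2} over these $t$ therefore gives
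\[
\alpha\sum_{i\le h}(\tau-1-\zeta_i)\ge(\tau-\tfrac32)h\alpha-\bar d\beta_h-\varepsilon.
\]
Equivalently, $\alpha(\zeta_1+\dots+\zeta_h)\le\bar d\beta_h+h\alpha/2+\varepsilon$.

By \eqref{m1} and Jensen's inequality, $H(W\mid Q)\le\alpha\sum_hr\zeta_h/(\zeta_h+1)$. For $\zeta=m+f$, with an integer $0\le m<\bar d$ and $0\le f\le1$, direct computation gives
\[
\frac{r\zeta}{\zeta+1}=\varphi\Big(\zeta+\frac{f(1-f)}{\zeta+1}\Big)\le\varphi\big(\zeta+\tfrac14\big).
\]
So the profile $z_{u+1-h}=\min\{\bar d,\zeta_h+\frac14\}$ satisfies $H(W\mid Q)\le\alpha\sum_i\varphi(z_i)$. It also satisfies \eqref{adm} for the enlarged budgets, up to an additive $\varepsilon$. The set of profiles is compact, so we may let $\varepsilon\to0$. Lemma~\ref{red} completes the proof.
\end{proof}

\section{Conclusion}
For rack-aware storage with $0<\bar d<\bar k$, we determined the exact-repair capacity of linear codes under an arbitrary set of repair requirements. It is attained by superimposing nested determinant codes, one for each of the last $u-l$ layers of a rack. The same value is the capacity of arbitrary codes when only one budget is finite, which covers the whole range of the bound \eqref{cut}, and at well-separated corner points of the progressive model.

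Whether $B\le B^*$ holds for all nonlinear codes and all sets of requirements remains open. In the progressive model, a nonlinear code could save at most $3\alpha/4$ symbols of traffic per failed node.

\end{document}
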